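# Spectral Gaps Across the Order–Disorder Transition of Decorated AKLT States on Bethe Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The AKLT state on the Bethe lattice of coordination number $z$, with $n$ spin-1 decorations on each edge, orders when $z>3^{n+1}+1$. We prove that the bulk spectral gap does not close at this transition. For $z\le 3^{n+1}+1$, including the critical value, the zero-energy state is unique and gapped. For every larger $z$ the Néel states are pure and gapped, so $SU(2)$ is broken without a Goldstone mode. The symmetric state is gapped exactly when $z<9^{n+1}+1$ and pure exactly when $z\le 9^{n+1}+1$. For the isotropic and anisotropic families that interpolate between values of $n$, we prove a single positive lower bound on the gap, depending only on $z$, valid on both sides of each transition and at the transition itself.

## I. Introduction

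The valence-bond states of Affleck, Kennedy, Lieb, and Tasaki (AKLT) [1] are best known as gapped, disordered antiferromagnets. On the Bethe lattice they can also order. AKLT found Néel order there for coordination number $z\ge5$, and Fannes, Nachtergaele, and Werner [2] studied the infinite-volume states on both sides of this threshold. Pomata [3] added $n$ spin-1 decorations to each edge, located the transition at $z=3^{n+1}+1$, and introduced two continuous families that cross it. That analysis establishes order above the threshold. Below and at the threshold, it infers disorder from a local expansion and from numerics with aligned boundary spins. Jackson [4] has since extended the proof of order to irregular trees and treelike graphs.

Much less is known about excitations. Gaps have been proved for AKLT models on several low-degree and decorated lattices [5–7], and on general graphs with enough decorations [8], but these are disordered models. Laumann, Parameswaran, and Sondhi [9] conjectured that a broken continuous symmetry on the Bethe lattice produces no gapless bulk modes. With Zamponi [10], they argued that the critical and Néel-ordered AKLT states on the tree are gapped. Their evidence is a single-mode calculation, which bounds the gap from above only. Related results include a bulk magnon gap on hyperbolic lattices [11] and a gapped spin chain with a broken continuous symmetry, whose zero-energy space is infinitely degenerate [12]. We know of no proof of a gap for an ordered AKLT state.

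In this work we prove the prediction of [10] for one singlet per bond, for every $z$ and $n$, and for both continuous families of [3]. Section II shows that aligned boundary conditions dominate all others. Section III uses this to determine exactly when the ground state is unique, and to bound the influence of a typical distant boundary. Section IV proves the main result, a gap that is uniform across the transition. Section V finds the second threshold, at which the symmetric state loses its gap, and Section VI gives the resulting phase diagrams.

## II. Models and recurrence relations

### A. The models

Fix $z\ge3$, put $b=z-1$, and let $|x|$ be the distance of a vertex $x$ from a root $o$. We use the polynomial representation of [13,14]. Spin $k/2$ is the space $\mathcal V_k$ of homogeneous polynomials of degree $k$ in a spinor $u=(u_1,u_2)$. Its norm is that of $L^2(du)$, where $du$ is the uniform probability measure on unit spinors. The vector

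$$\Omega(u)=(2\operatorname{Re}u_1\bar u_2,\ 2\operatorname{Im}u_1\bar u_2,\ |u_1|^2-|u_2|^2)$$

is uniformly distributed on the sphere. We will need the standard identities

$$\langle p,\vec S p'\rangle=\frac{k+2}{2}\int\Omega\,\bar p\,p'\,du,\qquad \int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,du=\frac{\mathsf P}{k+1},\qquad 2|\langle w,u\rangle|^2=1+\Omega(w)\cdot\Omega(u),\tag{1}$$

where $p,p'\in\mathcal V_k$ and $\mathsf P$ symmetrizes $k$ qubits.

Each vertex carries $\mathcal V_z$, and each edge carries a finite-dimensional space $\mathcal K$. A model is specified by a bilinear map $\phi:\mathbb C^2\times\mathbb C^2\to\mathcal K$ such that

$$\|\phi(u,u')\|^2=1+\Omega(u)\cdot\Lambda\,\Omega(u')\tag{2}$$

for a real symmetric matrix $\Lambda$. Necessarily $\lambda\equiv\|\Lambda\|\le1$, and we set $\theta=\lambda/3$. We write $\phi_{xy}=\phi(u_x,u_y)$, with the endpoint of even $|x|$ placed first. The valence-bond wavefunction is $\bigotimes_{xy}\phi_{xy}$.

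All three families of [3] have this form, up to normalization.

- **The decorated model.** Let $u\wedge v=u_1v_2-u_2v_1$. Here $\mathcal K=\mathcal V_2^{\otimes n}$ and $\phi=(u\wedge v^{(1)})(v^{(1)}\wedge v^{(2)})\cdots(v^{(n)}\wedge u')$. Since $2|u\wedge v|^2=1-\Omega(u)\cdot\Omega(v)$, integrating over the decorations gives $\Lambda=(-1)^{n+1}3^{-n}\mathbb 1$.
- **The isotropic interpolation.** Here $\phi$ multiplies the singlet part of $u\otimes u'$ by $\sqrt2$ and the triplet part by $\delta$, with $\delta^2=2\gamma/(2-\gamma)$ and $0\le\gamma<2$. These parts have squared norms $(1-\Omega\cdot\Omega')/4$ and $(3+\Omega\cdot\Omega')/4$, so $\Lambda=\frac{\gamma-1}{\gamma+1}\mathbb 1$.
- **The anisotropic deformation.** The $S_z=0$ component of a single decoration is multiplied by $\sqrt{2\gamma}$. Then $\|\phi\|^2\propto|u_1u_1'|^2+|u_2u_2'|^2+\gamma|u_1u_2'+u_2u_1'|^2$, so $\Lambda=\operatorname{diag}(\gamma,\gamma,1-\gamma)/(1+\gamma)$.

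The *star* of $x$ consists of $x$, its $z$ edges, and its neighbors $y_1,\dots,y_z$. Let $g_x$ be the projector on the star whose kernel consists of the vectors

$$p(u_{y_1},\dots,u_{y_z})\bigotimes_i\phi_{xy_i},\qquad p\in\mathcal V_{z-1}^{\otimes z}.$$

We work with $H=\sum_xg_x$.

For the decorated model this is equivalent to the usual nearest-neighbor AKLT Hamiltonian. Indeed, a polynomial is annihilated by a set of AKLT bond projectors exactly when it is divisible by the corresponding factors $u\wedge v$ [14]. The sum of the bond projectors in a star therefore has the same kernel as $g_x$, and lies between $c\,g_x$ and $z(n+1)g_x$ for some $c=c(z,n)>0$. Each bond belongs to two stars. The two Hamiltonians thus have the same zero-energy states, and their gaps agree up to constant factors.

By a *ground state* we always mean a state $\omega$ on the infinite lattice with $\omega(g_x)=0$ for all $x$. It has *gap at least $\Delta$* if every local observable $A$ satisfies

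$$\omega(A^*[H,A])=\sum_x\omega(A^*g_xA)\ \ge\ \Delta\left(\omega(A^*A)-|\omega(A)|^2\right).\tag{3}$$

This is the usual bulk gap. It says that the GNS Hamiltonian of $\omega$ has a simple eigenvalue $0$ and no spectrum in $(0,\Delta)$. We call $\omega$ *gapped* if (3) holds for some $\Delta>0$.

### B. The recurrence relation

Choose $s=\pm1$ so that $J=s\Lambda$ has $\lambda$ as an eigenvalue, and put $\sigma_x=s^{|x|}\Omega(u_x)$. Then $\|\phi_{xy}\|^2=1+\sigma_x\cdot J\sigma_y$. For vectors $h_i$ in the unit ball, define

$$F(h_1,\dots,h_d)=\frac{\int\sigma\prod_i(1+h_i\cdot\sigma)\,d\sigma}{\int\prod_i(1+h_i\cdot\sigma)\,d\sigma},$$

where $d\sigma$ is the uniform probability measure on the sphere. For a unit vector $\hat r$, axial symmetry gives $F(a\hat r,\dots,a\hat r)=G_d(a)\hat r$ for a scalar function $G_d$. We abbreviate $G=G_b$.

Let $\mathcal H_R$ be the Hilbert space of the vertices with $|x|\le R$ and all edges touching them. Fixing the spinors $\xi=(u_y)_{|y|=R+1}$ turns $\bigotimes\phi_{xy}$ into a vector $\Psi^\xi\in\mathcal H_R$. Average $|\Psi^\xi\rangle\langle\Psi^\xi|$ over independent boundary spinors and normalize. Since this operator is affine in each $\sigma_y$, the resulting state depends only on the means $\mathbf m=(m_y)$ of the boundary spins. We call it $\omega_R^{\mathbf m}$. It is continuous in $\mathbf m$.

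Tracing out a vertex $y$ with $|y|=R\ge1$, together with its outer edges, leaves $\sigma_y$ with weight $\prod_i(1+\sigma_y\cdot Jm_{y_i})$. The restriction of $\omega^{\mathbf m}_R$ to $\mathcal H_{R-1}$ therefore has the same form, with

$$m_y=F(Jm_{y_1},\dots,Jm_{y_b}).\tag{4}$$

For aligned boundary spins this becomes $t\mapsto G(\lambda t)$. The substitution $W=(1-\lambda t)/(1+\lambda t)$ turns it into the recurrence relation of [3].

### C. Aligned boundary conditions dominate

We next show that, for $0\le a\le1$,

$$|h_1|,\dots,|h_d|\le a\quad\Longrightarrow\quad|F(h_1,\dots,h_d)|\le G_d(a).\tag{5}$$

Each component $\hat r\cdot F$ is a ratio of affine functions of $h_i$ with positive denominator. Its maximum is therefore attained with all $|h_i|=a$. Write $h_i=a\,\Omega(w_i)$ and $\sigma=\Omega(u)$. By (1),

$$\prod_i(1+h_i\cdot\sigma)=\sum_{I\subset\{1,\dots,d\}}(1-a)^{d-|I|}(2a)^{|I|}\,|p_I(u)|^2,\qquad p_I(u)=\prod_{i\in I}\langle w_i,u\rangle .$$

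Let $\mathsf P_I$ symmetrize the qubits in $I$, and put $q_I=\|\mathsf P_I\,w_1\otimes\cdots\otimes w_d\|^2$. If $|I|=k$, then $p_I\in\mathcal V_k$, whose spin is at most $k/2$ in any direction. So (1) gives

$$\int|p_I|^2du=\frac{q_I}{k+1},\qquad\left|\int\Omega\,|p_I|^2du\right|\le\frac{k}{k+2}\,\frac{q_I}{k+1}.$$

Let $\bar q_k$ be the average of $q_I$ over $|I|=k$, and let $c_k=\binom dk(1-a)^{d-k}(2a)^k/(k+1)$. Since $\mathsf P_{I'}\le\mathsf P_I$ whenever $I\subset I'$, the sequence $\bar q_k$ is nonincreasing. The sequence $k/(k+2)$ is increasing, so Chebyshev's sum inequality yields

$$|F|\le\frac{\sum_kc_k\bar q_k\frac k{k+2}}{\sum_kc_k\bar q_k}\le\frac{\sum_kc_k\frac k{k+2}}{\sum_kc_k}.$$

When all the $w_i$ coincide, $q_I=1$ and every inequality above is an equality. The right side is thus $G_d(a)$, which proves (5). It follows that $G_d$ is nondecreasing, with $G_d(1)=d/(d+2)$ and $G_d(a)>0$ for $a>0$.

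### D. Fixed points

The remaining properties of $G$ are essentially known [2,4], and have a short proof. Binomial expansion gives

$$\frac{G(a)}a=\frac{\sum_j\frac{b-2j}{2j+3}\,\beta_ja^{2j}}{\sum_j\beta_ja^{2j}},\qquad\beta_j=\frac1{2j+1}\binom b{2j},\qquad 0\le j\le b/2 .$$

This is a weighted average of a strictly decreasing sequence with at least two terms. Its derivative is the covariance of that sequence with $2j/a$, which is strictly negative for $a>0$. Hence $G(a)/a$ decreases strictly from $b/3$ to $b/(b+2)$, and $G'(a)<G(a)/a$.

Let $m_*(\lambda)$ be the largest fixed point of $t\mapsto G(\lambda t)$ in $[0,1]$. Define $t_0=1$ and $t_{\ell+1}=G(\lambda t_\ell)$. We conclude:

1. If $b\theta\le1$, then $m_*=0$. If $b\theta>1$, then $m_*$ is the only positive fixed point. The function $m_*(\lambda)$ is continuous.
2. The sequence $t_\ell$ decreases to $m_*$. If $b\theta>1$, it converges exponentially, because $\lambda G'(\lambda m_*)<1$.
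3. By (5), iterating (4) through $\ell$ levels from arbitrary boundary data gives a vector of length at most $t_\ell$.

## III. The infinite states

### A. States defined by fixed points

Suppose $m=F(Jm,\dots,Jm)$. The states $\omega_R^{\mathbf m}$ with all $m_y=m$ are then consistent and define a ground state $\omega_m$. The fixed point $m=0$ gives the *symmetric state* $\omega_0$. We call $m$ and $\omega_m$ *stable* if

$$Jm=\lambda m,\qquad|m|=m_*(\lambda).$$

For $b\theta\le1$ the stable state is $\omega_0$. For $b\theta>1$ the stable states are the ordered states along the easy directions.

Put $h=Jm$ and $\nu(d\sigma)\propto(1+h\cdot\sigma)^b\,d\sigma$, so that $\nu$ has mean $m$. Since $|m|\le b/(b+2)$,

$$1+h\cdot\sigma\ge\frac2{z+1}.\tag{6}$$

On the ball of radius $R+1$, the squared wavefunction defines the probability measure

$$\mu\ \propto\ \prod_{xy}(1+\sigma_x\cdot J\sigma_y)\prod_{|x|\le R}d\sigma_x\prod_{|y|=R+1}\nu(d\sigma_y).$$

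This is a Markov chain on the tree. The root has density proportional to $(1+h\cdot\sigma)^z$, and each child is drawn from its parent by

$$K(\sigma,d\sigma')=\frac{1+\sigma\cdot J\sigma'}{1+h\cdot\sigma}\,\nu(d\sigma').\tag{7}$$

The root law is stationary for $K$. The measure $\mu$ is the distribution of the $\sigma_x$ under a coherent-state measurement in $\omega_m$.

### B. Arbitrary ground states

The definition of $g_x$ has the following consequence on any region containing the star of $x$:

$$g_x\psi=0\quad\Longrightarrow\quad\psi(u)=\Big(\bigotimes_{y\sim x}\phi_{xy}\Big)\otimes\chi(u),\quad\text{with }\chi\text{ independent of }u_x.\tag{8}$$

Let $\omega$ be any ground state. Its density matrix on $\mathcal H_R\otimes\bigotimes_{|y|=R+1}\mathcal V_z$ is a mixture of vectors $\psi$ annihilated by every $g_x$ with $|x|\le R$. Almost everywhere all the $\phi_{xy}$ are nonzero, and there (8) shows that $\psi=f\bigotimes\phi_{xy}$ for a scalar function $f$. By (8) again, $f$ is independent of each interior spinor, so $f=f(\xi)$. Tracing out the outer vertices leaves $\int|f(\xi)|^2|\Psi^\xi\rangle\langle\Psi^\xi|\,d\xi$. Hence

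$$\omega|_{\mathcal H_R}=\int\omega_R^{\boldsymbol\sigma}\,\mu_\omega(d\boldsymbol\sigma),\tag{9}$$

where $\mu_\omega$ is the coherent-state distribution in $\omega$ of the spins $\boldsymbol\sigma$ at radius $R+1$. Entangled boundary conditions therefore reduce to mixtures of product ones.

By (4) and (9), the restriction of $\omega$ to $\mathcal H_r$ is a mixture of states $\omega_r^{\mathbf m}$ with all $|m_y|\le t_{R-r}$. Moreover, (1) gives $\omega_0^{\mathbf m}(\vec S_o)=\frac{z+2}2F(Jm_1,\dots,Jm_z)$ at radius $r=0$. Letting $R\to\infty$ and using (5), with any vertex as the root, we obtain our first result.

**Theorem 1.** *If $b\theta\le1$, then $\omega_0$ is the only ground state. If $b\theta>1$, the stable state with $m=m_*\hat r$ has*

$$\omega_m(\vec S_x)=s^{|x|}\,\frac{z+2}2\,G_z(\lambda m_*)\,\hat r\neq0,$$

*and no ground state has a larger polarization at any vertex.*

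### C. Memory of a typical boundary

The gap will depend on the influence of typical boundary spins. Let $\mathbb P$ be the law of a branch whose root spin $\sigma$ has law $\nu$, in which each vertex has $b$ children drawn by (7). Let $Y$ denote the spins at depth $\ell$, and define

$$M_\ell=\mathbb E[\sigma\mid Y],\qquad v_\ell=\mathbb E|M_\ell-m|^2 .$$

For $\ell\ge1$, let $Y^{(i)}$ be the part of $Y$ below the $i$th child. Let $M^{(i)}$ be the function $M_{\ell-1}$ evaluated on it. By (7), the density of $Y$ given $\sigma$, relative to independent copies of $\mathbb P$ on the child branches, is

$$L(\sigma,Y)=\prod_i\frac{1+\sigma\cdot JM^{(i)}}{1+h\cdot\sigma}.\tag{10}$$

Bayes' rule shows that $M_\ell$ obeys (4), starting from $M_0=\sigma$. For fixed $\ell$, the quantity $v_\ell$ is a finite-dimensional integral of a continuous function. It is thus continuous in the pair $(J,m)$.

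*Stable ordered states.* Here $|M_\ell|\le t_\ell$, while $\mathbb EM_\ell=m$ has length $m_*$. Therefore

$$v_\ell=\mathbb E|M_\ell|^2-m_*^2\le t_\ell^2-m_*^2,\tag{11}$$

which decays exponentially.

*The symmetric state.* Here we contract mutual information, a familiar method in reconstruction problems [15,16]. For a probability density $q$ on the sphere, write $\operatorname{Ent}q=\int q\log q\,d\sigma$. Put $\Phi(t)=\frac32t^2+\frac14t^4$.

Suppose $q$ has mean $\bar m$ of length $t$. The variational formula for entropy, with test function $3\bar m\cdot\sigma$, gives

$$\operatorname{Ent}q\ge3t^2-\log\frac{\sinh3t}{3t}=3t^2-\sum_{k\ge1}\log\Big(1+\frac{9t^2}{\pi^2k^2}\Big).$$

For $k=1$ we use $\log(1+y)\le y-(1-\log2)y^2$, valid on $[0,1]$. For $k\ge2$ we use $\log(1+y)\le y$. Since $81(1-\log2)/\pi^4>\frac14$, this yields

$$\operatorname{Ent}q\ge\Phi(t).\tag{12}$$

In the other direction, if $|h'|\le\lambda t$ with $t\le1$, then

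$$\operatorname{Ent}(1+h'\cdot\sigma)=\sum_{j\ge1}\frac{|h'|^{2j}}{(2j-1)2j(2j+1)}\le\lambda^2\Big(\frac{t^2}6+\big(\log2-\tfrac23\big)t^4\Big)\le\theta^2\Big(\Phi(t)-\frac{t^4}{100}\Big).\tag{13}$$

We used that the series sums to $\log2-\frac12$ at $|h'|=1$, and that $9\log2-6<0.24$.

When $m=0$, the spin $\sigma$ is uniform. Each $Y^{(i)}$ has its $\mathbb P$-law, and the posterior density of $\sigma$ given $Y^{(i)}$ alone is $1+\sigma\cdot JM^{(i)}$. The $Y^{(i)}$ are independent given $\sigma$, so the mutual information $\mathcal I$ is subadditive. Equations (12) and (13) give

$$\mathbb E\Phi(|M_\ell|)\le\mathcal I(\sigma;Y)\le\sum_i\mathcal I(\sigma;Y^{(i)})\le b\theta^2\Big(\mathbb E\Phi(|M_{\ell-1}|)-\tfrac1{100}\mathbb E|M_{\ell-1}|^4\Big).$$

In particular,

$$v_\ell\le\tfrac76(b\theta^2)^\ell\qquad(m=0).\tag{14}$$

If $b\theta^2=1$, telescoping shows that $\sum_\ell\mathbb E|M_\ell|^4<\infty$, so $v_\ell\to0$ in this case too.

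### D. Purity

Whenever $v_\ell\to0$, the state $\omega_m$ is pure. To see this, let $\omega'$ be a state with $\omega'\le C\omega_m$. It is a ground state, and its boundary distribution in (9) satisfies $\mu_{\omega'}\le C\mu$. Its restriction to $\mathcal H_r$ is the $\mu_{\omega'}$-average of $\omega_r^{\mathbf M}$, where $\mathbf M$ lists the values of $M_{R-r}$ on the branches rooted at radius $r+1$.

By (6) and (7), each such branch has, under $\mu$, a density at most $z+1$ relative to $\mathbb P$. As $R\to\infty$, every entry of $\mathbf M$ thus tends to $m$ in $\mu$-probability, and hence in $\mu_{\omega'}$-probability. Continuity in $\mathbf M$ gives $\omega'=\omega_m$.

All stable states are therefore pure, and so is $\omega_0$ for $b\theta^2\le1$.

## IV. The spectral gap

Throughout this section $m$ is any fixed point, and $\mu$ lives on the ball of radius $R+1$. For a vertex set $B$, let $P_B$ be the conditional expectation given the spins outside $B$. It is an orthogonal projection in $L^2(\mu)$. We write $P_x=P_{\{x\}}$.

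### A. Reduction to a classical inequality

Suppose that, with $C$ independent of $R$, every $f\in L^2(\mu)$ satisfies

$$\operatorname{Var}_\mu f\le C\sum_x\|f-P_xf\|_\mu^2 .\tag{15}$$

We claim that $\omega_m$ then has gap at least $1/(1+C)$. For some parent Hamiltonians, a relation to Glauber dynamics follows from a similarity transformation [17]. Coherent states are overcomplete, so we use a projection argument instead.

Regard $\Psi(u)=\bigotimes\phi_{xy}$ as a vector-valued function of all the spinors in the ball. Integrate the interior spinors against $du$, and the boundary spinors against $(1+h\cdot\sigma_y)^bdu_y$. Normalize $\Psi$ in this $L^2$ space. Then $\omega_m(A)=\langle\Psi,A\Psi\rangle$ for observables on $\mathcal H_R$.

Given a local $A$, take $R$ so large that $A$ acts on $\mathcal H_{R-2}$, and put $\psi=A\Psi$. Let $\Pi_{xy}$ project the edge space $\mathcal K$ onto $\phi(u_x,u_y)$, pointwise in $u$. These orthogonal projections commute. Put $\Pi_x=\prod_{y\sim x}\Pi_{xy}$, and let $\Pi$ be the product over all edges.

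We have $\Pi\psi=f\Psi$ for a scalar function $f$. By homogeneity, $f$ depends on the spinors only through the $\sigma_x$. Since $\omega_m(A)=\int f\,d\mu$,

$$\omega_m(A^*A)-|\omega_m(A)|^2=\operatorname{Var}_\mu f+\|(1-\Pi)\psi\|^2.\tag{16}$$

For $|x|\le R-1$, apply (8) to $\psi'=(1-g_x)\psi$. It shows that $\Pi_x\psi'=\psi'$, and that $\Pi\psi'=f'\Psi$ with $f'$ independent of $\sigma_x$. Consequently

$$\|(1-\Pi_x)\psi\|\le\|g_x\psi\|,\qquad\|f-P_xf\|_\mu\le\|f-f'\|_\mu=\|\Pi g_x\psi\|\le\|g_x\psi\|.$$

Because of the support of $A$, the function $f$ does not depend on spins with $|x|\ge R$, and $\Pi\psi=\prod_{|x|\le R-1}\Pi_x\psi$. For commuting projections, $1-\prod\Pi_x\le\sum(1-\Pi_x)$. The right side of (16) is therefore at most

$$(C+1)\sum_{|x|\le R-1}\|g_x\psi\|^2=(C+1)\sum_x\omega_m(A^*g_xA),$$

as claimed.

### B. From the tree to blocks

We now prove (15). The block decomposition below is that of Martinelli, Sinclair, and Weitz [18], who proved a uniform gap for Ising Glauber dynamics with plus boundary conditions. Their coupling estimates are replaced here by (11) and (14).

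Let $T_x$ consist of $x$ and its descendants in the ball. Let $B_{x,\ell}\subset T_x$ consist of the vertices at depths $0,\dots,\ell-1$ below $x$. Define the projection

$$D_x=P_{T_x\setminus\{x\}}-P_{T_x}.$$

Its range consists of functions of $\sigma_x$ and the spins outside $T_x$ that have mean zero given the latter. We first show that, for $\ell\ge1$,

$$\|P_{B_{x,\ell}}D_x\|^2\le\kappa\,v_{\ell-1},\qquad\kappa=\mathrm e^z(z+1)^{2z+2}.\tag{17}$$

If $B_{x,\ell}=T_x$, the left side vanishes. Otherwise, fix the spins outside $T_x$. The density $p$ of $\sigma_x$ is then proportional to $(1+\sigma\cdot J\sigma_{\rm parent})(1+h\cdot\sigma)^b$, or to $(1+h\cdot\sigma)^z$ if $x=o$. The spins $Y$ at depth $\ell$ have the likelihood (10), with $z$ factors if $x=o$.

In both cases $pL$ is a product of $z$ factors $1+h_i\cdot\sigma$ with $|h_i|\le1$, divided by a normalization at most $2^z$. Each factor satisfies $\int\log(1+h_i\cdot\sigma)\,d\sigma\ge\log2-1$. Jensen's inequality therefore gives

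$$\bar L(Y)\equiv\int pL\,d\sigma\ge\mathrm e^{-z}.$$

By (6), each factor of $L$ is at most $z+1$, and differs from 1 by at most $\frac{z+1}2|M^{(i)}-m|$. Hence

$$|L-1|\le(z+1)^z\sum_i|M^{(i)}-m|.$$

If $\int fp\,d\sigma=0$ for a function $f$ of $\sigma_x$, its conditional expectation given $Y$ is $\bar L^{-1}\int f(L-1)p\,d\sigma$. Let $\mathbb E^\otimes$ denote expectation under independent copies of $\mathbb P$. The mean square of this conditional expectation is

$$\mathbb E^\otimes\frac{\big|\int f(L-1)p\,d\sigma\big|^2}{\bar L}\le\mathrm e^zz^2(z+1)^{2z}\,v_{\ell-1}\int|f|^2p\,d\sigma .$$

By the Markov property, this conditional expectation is $P_{B_{x,\ell}}f$. Averaging over the outside spins proves (17).

Now suppose that, for some $\ell\ge1$,

$$(\ell+1)\,\kappa\,v_{\ell-1}<\tfrac14 .\tag{18}$$

Any two subtrees $T_x,T_y$ are either nested, or disjoint with no edge between them. All the $P_{T_x}$ therefore commute, and $P_{T_x\setminus\{x\}}$ is the product of $P_{T_y}$ over the children $y$ of $x$. Let $Q_x$ be the product of $P_{T_y}$ over the vertices $y$ at depth $\ell+1$ below $x$, with an empty product equal to 1. Then

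$$1-P_{T_o}\le\sum_yD_y,\qquad Q_x-P_{T_x}\le\sum_{y\in B_{x,\ell+1}}D_y .\tag{19}$$

To check (19), work in a joint eigenspace with $P_{T_x}=0$. Descend from $x$ through children with $P_{T_y}=0$ for as long as possible. The last vertex reached has $D_y=1$, and it has depth at most $\ell$ if $Q_x=1$.

Write $B=B_{x,\ell}$. The projections $P_B$ and $Q_x$ commute, since no edge joins the sets they resample. Also $D_xQ_x=D_x$ and $D_xP_BP_{T_x}=0$. Hence

$$D_xf=D_x(1-P_B)f+D_xP_B(Q_x-P_{T_x})f,$$

and (17) and (19) give

$$\|D_xf\|^2\le2\|f-P_Bf\|^2+2\kappa v_{\ell-1}\sum_{y\in B_{x,\ell+1}}\|D_yf\|^2 .$$

Sum over $x$. Each $y$ lies in at most $\ell+1$ of the sets $B_{x,\ell+1}$, so (18) allows the last term to be absorbed on the left. We obtain

$$\operatorname{Var}_\mu f\le\sum_x\|D_xf\|^2\le4\sum_x\|f-P_{B_{x,\ell}}f\|^2.\tag{20}$$

### C. From blocks to sites

The edge weights can vanish when $\lambda=1$, so the passage to single sites needs some care. Fix a block $B$ of $k$ vertices and the spins outside it. Every single-site conditional density, including at the leaves of the ball, is a product of $z$ factors $1+h_i\cdot\sigma$ with $|h_i|\le1$, divided by at most $2^z$. For $0<\alpha\le1$, any one factor is below $\alpha$ on a set of uniform measure at most $\alpha/2$.

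Let $U$ be the Markov operator that resamples the sites of $B$ once each, in a fixed order. It is a product of the projections $P_y$ with $y\in B$. Take $\alpha=1/(2zk)$. From any initial configuration, the output has density at least $(4zk)^{-zk}$ outside a set of uniform product measure at most $zk\alpha/2=\frac14$. The output laws from any two initial configurations therefore overlap in mass at least

$$\rho_k=\tfrac12(4zk)^{-zk}.$$

Thus $U$ contracts the oscillation of bounded real functions by a factor $1-\rho_k$. So does the self-adjoint Markov operator $U^*U$. Applying the spectral theorem to its powers, and using the density of bounded functions, we find $\|U\|^2\le1-\rho_k$ on functions of conditional mean zero. For such $f$,

$$\tfrac12\rho_k\|f\|\le\|f-Uf\|\le\sum_{y\in B}\|f-P_yf\|,$$

where the second inequality follows by telescoping the product $U$. Squaring and averaging over the outside spins gives, for every $f$,

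$$\|f-P_Bf\|^2\le4k\rho_k^{-2}\sum_{y\in B}\|f-P_yf\|^2.\tag{21}$$

The blocks in (20) have at most $z^\ell$ vertices, and each vertex lies in at most $\ell$ of them. Together with Section IV A, this proves the following criterion:

*If (18) holds, then $\omega_m$ has a gap bounded below by a positive constant depending only on $z$ and $\ell$.*

### D. Uniformity across the transition

Consider the set of all stable pairs,

$$\mathcal S=\{(J,m):\ J=J^{\mathsf T},\ \|J\|\le1,\ Jm=\|J\|m,\ |m|=m_*(\|J\|)\}.$$

It is compact, because $m_*$ is continuous. At every point of $\mathcal S$, the sequence $v_\ell$ decays exponentially. For $b\theta>1$ this is (11). For $b\theta\le1$ it is (14), since then $b\theta^2\le1/b<1$. In particular, the critical point $b\theta=1$ lies strictly inside the range in which (14) decays.

Every point of $\mathcal S$ therefore satisfies (18) for some $\ell$. For fixed $\ell$, the condition (18) is open among all pairs $(J,m)$ with $m$ a fixed point. By compactness, finitely many values of $\ell$ suffice on a neighborhood of $\mathcal S$. We have proved our main result.

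**Theorem 2.** *For each $z\ge3$ there is $\Delta_z>0$ such that, for every $\phi$ satisfying (2), every stable state is pure and has gap at least $\Delta_z$. The same gap bound holds for all fixed points $(J,m)$ in some neighborhood of $\mathcal S$.*

## V. The symmetric state in the ordered phase

By (14) and (18), $\omega_0$ is gapped whenever $b\theta^2<1$, even if ordered states exist. To show that this condition is sharp, we adapt the second-moment argument of Kesten and Stigum [19].

Let $J\hat r=\lambda\hat r$ with $|\hat r|=1$. When $m=0$, (7) multiplies the conditional mean of $\hat r\cdot\sigma$ by $\theta$ at each step. By (1), distinct vertices at distance $d$ therefore satisfy

$$\omega_0\big((\hat r\cdot\vec S_x)(\hat r\cdot\vec S_y)\big)=\frac{(z+2)^2}{12}(s\theta)^d.\tag{22}$$

The single-vertex state is maximally mixed.

Let $X_R=\sum_{|x|=R}\hat r\cdot\vec S_x$, a sum of $N_R=zb^{R-1}$ terms with zero expectation. For $1\le k\le R$, each vertex at radius $R$ has between $b^k/2$ and $b^k$ others on that level at distance $2k$. Hence, up to positive factors depending only on $z$,

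$$\omega_0(X_R^2)\asymp N_R\sum_{k=0}^R(b\theta^2)^k .\tag{23}$$

Terms of $X_R$ outside the star of $x$ commute with $g_x$, which annihilates the state. They do not contribute to $\omega_0(X_Rg_xX_R)$, which is thus at most $z^4/4$. At most $(z+1)N_R$ stars meet radius $R$. Taking $A=X_R$ in (3) therefore forces

$$\Delta\le C_z\Big/\sum_{k=0}^R(b\theta^2)^k\qquad\text{for every }R.$$

This excludes a gap for $b\theta^2\ge1$. For $b\theta^2<1$ it gives $\Delta\le C_z(1-b\theta^2)$.

Finally, suppose $b\theta^2>1$, and put $\tilde X_R=X_R/(N_Rs^R\theta^R)$. By (23), $\omega_0(\tilde X_R^2)\le C'$ uniformly in $R$. By (22), its correlation with $\hat r\cdot\vec S_o$ equals $(z+2)^2/12$ for all $R\ge1$. These two observables commute, so replacing $\tilde X_R$ by its spectral truncation to $[-a,a]$ changes the correlation by at most $zC'/(2a)$.

For large fixed $a$, we thus have uniformly bounded observables, arbitrarily far from $o$, whose covariance with $\hat r\cdot\vec S_o$ stays bounded away from zero. In a pure state such covariances must tend to zero [20, Theorem 2.6.10]. Combining this with Section III D gives our last result.

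**Theorem 3.** *The symmetric state is gapped if and only if $b\theta^2<1$. It is pure if and only if $b\theta^2\le1$.*

## VI. Phase diagrams

### A. Integer decoration

Here $\theta=3^{-(n+1)}$. The nearest-neighbor AKLT Hamiltonian behaves as follows for all $z\ge3$ and $n\ge0$.

- For $z\le3^{n+1}+1$, the ground state is unique and gapped.
- For $z>3^{n+1}+1$, there is a pure, gapped Néel state along every direction. The symmetric state is
  - pure and gapped for $z<9^{n+1}+1$,
  - pure but not gapped for $z=9^{n+1}+1$, and
  - neither pure nor gapped for $z>9^{n+1}+1$.

For $n=0$, the second threshold is $z=10$. This is also the spin-glass threshold predicted for random regular graphs in [10].

### B. The isotropic interpolation

The ground state is unique exactly when $|1-\gamma|/(1+\gamma)\le3/(z-1)$. For $z\ge5$, this gives a transition at $\gamma_c=(z-4)/(z+2)$, the value found in [3].

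The kernel of $g_x$ is the image of an injective linear map that depends analytically on $\delta$, so $g_x$ is analytic in $\gamma$ near $\gamma_c$. We therefore have an analytic path of finite-range, $SU(2)$-invariant Hamiltonians along which the symmetry breaks, with a continuous order parameter. The gap of the stable state never falls below $\Delta_z$ on this path.

### C. The anisotropic deformation

Here $\lambda=\max(\gamma,1-\gamma)/(1+\gamma)$. We conclude the following.

- The ground state is unique exactly when $\gamma\ge(z-4)/(z+2)$ and $(z-4)\gamma\le3$. This range is empty for $z>10$.
- Outside that range, the stable states are polarized along the symmetry axis for $\gamma<\frac12$ and in the basal plane for $\gamma>\frac12$.
- Every stable state has gap at least $\Delta_z$, for all $\gamma\ge0$.

For $z>10$, Ref. [3] also finds states ordered along the hard directions. It asks whether the transitions at which they appear can be detected from a stable state. Theorem 2 shows that the gap of the stable state does not close at those transitions.

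The hard-direction states are the fixed points $m=m_*(\lambda')\hat r$, where $J\hat r=\lambda'\hat r$ and $3/b<\lambda'<\lambda$. They approach $\mathcal S$ as $\gamma\to\frac12$. By the last statement of Theorem 2, they too are gapped for $\gamma$ sufficiently close to $\frac12$.

## VII. Discussion

We have shown that two different conditions govern these models. An aligned boundary retains its influence when $b\theta>1$, and this decides whether order exists. The gap depends on the influence of a boundary drawn from the state itself. In the symmetric state, that influence decays exponentially until $b\theta^2=1$. In a stable ordered state it always decays exponentially, because the state already has the largest possible polarization. These two ranges overlap at the ordering transition, so the gap stays open there, even though the length scale defined in [3] diverges.

The results concern zero-energy states and their bulk gaps, not the gaps of finite trees with open boundaries. The constant $\Delta_z$ comes from compactness, and we have not estimated it. For $b\theta^2>1$, we have not studied the spectra of the pure components of $\omega_0$. It would also be natural to treat several singlets per bond, as in [10]. The reduction of Section IV A does not rely on the linearity of the edge weight, but our proof of (5) does, so that case requires a new comparison inequality.
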